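\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\PC}{\mathcal{PC}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dER}{d_{\mathrm{ER},K}}

\title{The Overlap Gap Property of the Planted Clique Problem:\\ A short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gamarnik and Zadik proved that the dense $K$-vertex subgraphs of $G(n,\frac12)$ with a planted $k$-clique exhibit the Overlap Gap Property (OGP) when $k\le K\le n^{0.0917}$ and $K\log n=o(k^2)$. Their proof determines the number of edges of the densest subgraph by a long conditional second moment calculation. We give a short proof of the gap in which this number is never estimated. It uses the symmetry between vertices and a lemma about adding one vertex to a graph, and it works as long as $kK\le n^{1-\epsilon}$.

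Their theorem also identifies the threshold of the OGP with a first moment prediction. We recover this from a separate short proof of their densest subgraph estimate, in which a fractional moment replaces the conditioning and improves the error term.
\end{abstract}

\tableofcontents

\section{Introduction}

In the planted clique model \cite{Jer}, a clique $\PC$ on $k$ vertices is added to an Erd\H{o}s--R\'enyi graph $G(n,\frac12)$, and the task is to find it. Exhaustive search succeeds once $k\ge(2+\epsilon)\log_2 n$, whereas the known polynomial-time methods need $k=\Omega(\sqrt n)$ \cite{AKS}.

\paragraph{Dense subgraphs and the OGP.}
Gamarnik and Zadik \cite{GZ} proposed to study this discrepancy through the dense subgraphs on $K\ge k$ vertices. Let $d(z)$ be the largest number of edges spanned by a $K$-set with exactly $z$ vertices in $\PC$. Their main theorem \cite[Theorem 2]{GZ} says that $d$ first falls and then rises, provided $K=\Theta(n^C)$ with $C<\frac12-\frac{\sqrt6}{6}\approx0.0917$ and $K\log n=o(k^2)$. Very dense $K$-sets then have either a small or a large overlap with $\PC$. This is the Overlap Gap Property, and it obstructs local search.

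\paragraph{Earlier proofs.}
The argument of \cite{GZ} bounds $d(z)$ from above by a first moment curve, analyzes the increments of this curve, and shows that the curve is nearly attained at $z=0$. The last step is the hard one \cite[Theorem 4]{GZ}. It applies the second moment method to subgraphs satisfying a flatness condition, extending work of Balister, Bollob\'as, Sahasrabudhe and Veremyev \cite{BBSV}. Ben Arous, Wein and Zadik \cite{BWZ} used first and second moments for a Gaussian analogue. El Cheairi and Gamarnik \cite{ECG} later stated sharper estimates for the densest subgraph, together with the OGP for $K=k=n^C$, $C<\frac12$. Their argument is again a long second moment computation, with specially derived joint tail bounds. We neither use nor reprove their sharper estimates. In all these works the gap is found by estimating the optimal values precisely and then subtracting.

\subsection*{Contribution and Discussion}

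We give a self-contained proof of the OGP theorem of \cite{GZ}, with a deeper gap and a wider range of parameters. There are two independent arguments.

\paragraph{The gap, by symmetry.}
We compare $d(z)$ with $d(0)$ directly. Before the clique is planted, a given vertex lies in the densest $K$-set with probability only $K/n$. Now award that vertex a bonus of $\lambda$ edges, where $\lambda$ is a small multiple of $\sqrt{K\log n}$. We show that its chance of improving the optimum is still $O(n^{\epsilon/2}K/n)$, because ordinary vertices can imitate the bonus.
\begin{itemize}
\item If the vertex has moderate degree into its best set, we give it $\lambda$ real edges. This costs a factor $n^{\epsilon/2}$ in probability.
\item If it has high degree, we write its neighborhood as the majority vote of three ordinary neighborhoods. The three voters together gain more than the bonus.
\end{itemize}
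So all $k$ clique vertices can receive the bonus without changing the optimum. This gives $d(z)\le d(0)-\lambda z+\binom z2$, and the OGP follows. The argument covers every $C<\frac12$, an extension posed as a problem in \cite{GZ}.

\paragraph{The threshold, by a fractional moment.}
The statement in \cite{GZ} also expresses the edge threshold of the OGP through the first moment curve. This clause does require the value of $d(0)$. We obtain it by conditioning one $K$-set to be dense and using the inequality $\min\{1,R\}\le R^s$ for $0<s\le1$. Taking $s\le\frac14$ at large overlaps makes flatness unnecessary.

\paragraph{Sources of the ideas.}
Adding edges inside a maximizer, so that it stays a maximizer, is the device behind the isolation lemma \cite{MVV} and its relatives in smoothed analysis \cite{BV}. The identity that opens the proof of Lemma~\ref{lem:frac} is the harmonic mean formula \cite{Ald}, a form of the planting trick \cite{ACO,MNSZ}. The exponent $s$ is Gallager's trick from coding theory \cite{Gal}. Building a set of large overlap from a dense set outside the clique follows \cite{GZ}. We have not seen the bonus argument, or its majority step, used for this problem before.

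\paragraph{Notations.}
We write $K$ for the parameter $\bar k$ of \cite{GZ}, and cite that paper by its arXiv numbering. The number of edges spanned by a vertex set $A$ is $e(A)$. Logarithms are natural, $n$ is sufficiently large, and w.h.p.\ means with probability $1-o(1)$. Implied constants may depend on the fixed parameters.

Apart from Stirling's formula and the inequalities of Jensen and Chebyshev, we use only Hoeffding's inequality \cite{Hoe}. Let $X$ count the marked items in a sample of size $a$, drawn with or without replacement from a population with a fraction $\gamma$ of marked items. Then for all $u\in\mathbb R$ and $t>0$,
\begin{equation}\label{hoeffding}
\EE\, e^{u(X-\gamma a)}\le e^{u^2a/8},\qquad \PP\big(\pm(X-\gamma a)\ge t\big)\le e^{-2t^2/a}.
\end{equation}

\section{Main Results}

\subsection{The Planted Clique Model and the Overlap Gap Property}

Let $G_0\sim G(n,\frac12)$. The graph $G$ is obtained from $G_0$ by joining all pairs in a $k$-set $\PC$, which by symmetry we take to be $\{1,\dots,k\}$. Let $W$ be the set of the other $n-k$ vertices. For $K\ge k$ and $0\le z\le k$, put
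\[
d(z)=\max\{e(A): |A|=K,\ |A\cap\PC|=z\},
\]
where edges are counted in $G$.

\begin{definition}[\cite{GZ}]
The $K$-OGP holds with overlaps $\zeta_1<\zeta_2$ and threshold $r$ if, among the $K$-sets $A$ with $e(A)\ge r$,
\begin{itemize}
\item[(1)] one has $|A\cap\PC|\le\zeta_1$ and another has $|A\cap\PC|\ge\zeta_2$, and
\item[(2)] none has $\zeta_1<|A\cap\PC|<\zeta_2$.
\end{itemize}
\end{definition}

For $\gamma\in[\frac12,1)$ let $I(\gamma)=\log2+\gamma\log\gamma+(1-\gamma)\log(1-\gamma)$. The first moment prediction for the densest $K$-subgraph of $G(n,\frac12)$ is
\[
\Gamma(n,K)=\binom K2\, I^{-1}\!\left(\frac{\log\binom nK}{\binom K2}\right).
\]
The value of the first moment curve of \cite{GZ} at $z=0$ is $\Gamma(n-k,K)$.

\subsection{The Shape of the Overlap Curve}

Our first result bounds the whole curve relative to its starting point.

\begin{theorem}\label{thm:curve}
Fix $\epsilon\in(0,1)$. Suppose $k\le K$, $kK\le n^{1-\epsilon}$ and $K/\log n\to\infty$. Set
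\[
\sigma=\sqrt{K\log n},\qquad \lambda=\lfloor\epsilon\sigma/100\rfloor .
\]
Then w.h.p., for all $1\le z\le k$,
\[
\frac12\binom z2-3\sigma z\ \le\ d(z)-d(0)\ \le\ \binom z2-\lambda z .
\]
\end{theorem}

The proof is in Section~\ref{sec:curve}.

\subsection{The $K$-Overlap Gap Property}

\begin{theorem}\label{thm:ogp}
Fix $\epsilon\in(0,1)$, $C_0>0$ and $0<D_1<D_2$. Suppose $k\le K$, $kK\le n^{1-\epsilon}$ and $K\log n=o(k^2)$. Let $u_i=D_i\big\lceil\sqrt{K/\log(n/K)}\,\big\rceil$ for $i=1,2$. Then the following hold w.h.p.
\begin{itemize}
\item[(a)] $\lceil C_0kK/n\rceil<u_1<u_2<\lfloor k/2\rfloor$.
\item[(b)] $\displaystyle\min\{d(0),d(\lfloor k/2\rfloor)\}-\max_{u_1\le z\le u_2}d(z)=\Omega(K)$.

In particular, the $K$-OGP holds with overlaps $u_1,u_2$ and threshold $d(0)-K/\log(n/K)$.
\item[(c)] If $K=\Theta(n^C)$ with $0<C<\frac16$, the $K$-OGP also holds with overlaps $u_1,u_2$ and threshold $\Gamma(n-k,K)-K/\log(n/K)$.
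\end{itemize}
\end{theorem}

This contains \cite[Theorem 2]{GZ}, which assumes $C<0.0917\ldots$ throughout and has $\Omega(K/\log(n/K))$ in (b). The proof is in Section~\ref{sec:ogp}. Parts (a) and (b) depend only on Theorem~\ref{thm:curve}.

\begin{remark}
The upper bound on $K$ is printed in \cite[Theorem 2]{GZ} as $K=o(k^2\log(n/k^2))$. The proof there uses $K=o(k^2/\log(n/k^2))$, which in their range is our condition $K\log n=o(k^2)$. The printed form is a misprint. Indeed it allows $K=k^2$, and then Theorem~\ref{thm:curve} gives $d(\lfloor k/2\rfloor)\le d(0)-\Omega(k^2\sqrt{\log n})$ while $d(z)\ge d(0)-O(k^2)$ on $[u_1,u_2]$. So the difference in (b) is negative in that case.
\end{remark}

\subsection{The $K$-Densest Subgraph of $G(n,\frac12)$}

Let $\dER$ be the largest number of edges spanned by $K$ vertices of $G(n,\frac12)$.

\begin{theorem}\label{thm:dense}
Let $K=\Theta(n^C)$ with $0<C<\frac12$, and fix $0<\kappa<\frac1{10}$. Then w.h.p.
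\[
\Omega\big(\sqrt{K\log n}\big)\ \le\ \Gamma(n,K)-\dER\ \le\ O\big(\sqrt{K\log n}+K^{3/2}(K/n)^{\kappa}\big).
\]
\end{theorem}

The proof is in Section~\ref{sec:dense}.

\begin{remark}
The error term in \cite[Theorem 4]{GZ} is $O(K^\beta\sqrt{\log n})$, for $\beta>\frac32-(\frac52-\sqrt6)\frac{1-C}{C}$. The choice $\kappa=\frac52-\sqrt6\approx0.0505$ gives this for all such $\beta\ge\frac12$. The printed statement also admits $0<\beta<\frac12$ when $C$ is small. The proof in \cite{GZ} does not reach those values, and our left inequality shows that they must be excluded.
\end{remark}

\section{Proof of Theorem \ref{thm:dense}}\label{sec:dense}

In this section the graph is $G(n,\frac12)$, and we write $N=\binom K2$, $H=\log\binom nK$ and $\Gamma=\Gamma(n,K)$. Thus $NI(\Gamma/N)=H$ and $K\log(n/K)\le H\le K\log n$.

\subsection{Binomial estimates}

Let $\gamma>\frac12$ satisfy $NI(\gamma)\sim H$, and put $\theta=I'(\gamma)=\log\frac{\gamma}{1-\gamma}$. As $y\to0$ we have $I(\frac12+y)\sim2y^2$ and $I'(\frac12+y)\sim4y$. Since $H\sim(1-C)K\log n$, it follows that
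\begin{equation}\label{theta}
N\theta^2\sim8H,\qquad 2\sqrt{\log n/K}\le\theta\le4\sqrt{\log n/K}.
\end{equation}
Let $p_b$ and $\tilde p_b$ be the mass functions of $\mathrm{Bin}(b,\frac12)$ and $\mathrm{Bin}(b,\gamma)$. Then
\begin{equation}\label{tilt}
p_b(j)=\tilde p_b(j)\,e^{-bI(\gamma)-\theta(j-\gamma b)},\qquad \max_j\tilde p_b(j)=\Theta\big((b+1)^{-1/2}\big).
\end{equation}
The first relation is an identity and the second is Stirling's formula. The maximum is attained at $j=\gamma b$ when this is an integer.

\subsection{Proof of the upper bound on $\dER$}

Take $\gamma=\Gamma/N$ and $t=\frac{C}{10}\sqrt{K\log n}$. A union bound, \eqref{tilt} and \eqref{theta} give
\[
\PP(\dER\ge\Gamma-t)\le e^H\sum_{j\ge\Gamma-t}p_N(j)=O\!\left(\frac{e^{\theta t}}{\theta\sqrt N}\right)=O\!\left(\frac{n^{0.4C}}{\sqrt K}\right)=o(1).
\]

\subsection{A fractional moment inequality}

Fix an integer $m\in[0,N]$, and let $Z$ count the $K$-sets with exactly $m$ edges. Fix a $K$-set $A$, and let $\EE_A$ denote expectation conditional on $e(A)=m$. For $S\subseteq A$ with $|S|=\ell$, put
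\[
a=\binom\ell2,\qquad b=N-a,\qquad R_S=\frac{\binom{n-K}{K-\ell}}{\binom nK}\cdot\frac{p_b(m-e(S))}{p_N(m)} .
\]

\begin{lemma}\label{lem:frac}
For any exponents $s_2,\dots,s_K\in(0,1]$,
\[
\PP(Z=0)\le\sum_{S\subseteq A,\ |S|\ge2}\EE_A\big[R_S^{\,s_{|S|}}\big].
\]
\end{lemma}

\begin{proof}
Let $\mu=\EE Z=\binom nKp_N(m)$. When $Z>0$, the weights $1/Z$ of the $Z$ counted sets add up to one. By symmetry, therefore, $\PP(Z>0)=\mu\,\EE_A[1/Z]$.

Condition further on the graph inside $A$. The $K$-sets that meet $A$ in at most one vertex contribute at most $\mu$ to the conditional mean of $Z$. Those that meet $A$ exactly in $S$ contribute $\mu R_S$. So with $R=\sum_{|S|\ge2}R_S$, Jensen's inequality gives $\PP(Z>0)\ge\EE_A[1/(1+R)]$. Finally,
\[
1-\frac1{1+R}\le\min\{1,R\}\le\sum_S\min\{1,R_S\}\le\sum_SR_S^{\,s_{|S|}}.\qedhere
\]
\end{proof}

\subsection{Proof of the lower bound on $\dER$}

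Set
\[
\eta=\frac{1-2C}4,\qquad y=(K/n)^\kappa,\qquad t=3\eta^{-3}\big(K^{3/2}y+\sqrt{K\log n}\big),\qquad m=\lfloor\Gamma-t\rfloor .
\]
It suffices to show that $\PP(Z=0)\to0$. Take $\gamma=m/N$. Since $\Gamma-N/2=\Theta(K^{3/2}\sqrt{\log n})$ is of larger order than $t$, we have $NI(\gamma)\sim H$, so \eqref{theta} applies. Convexity of $I$ gives $NI(\gamma)\le H-\theta t$.

Let $|S|=\ell\ge2$ and $\rho=\ell/K$, so that $a\le\rho^2N$ and $b\le2(1-\rho)N$. The first factor of $R_S$ is at most $\binom{n-\ell}{K-\ell}/\binom nK=\binom K\ell/\binom n\ell$. For the second, \eqref{tilt} and the inequality $N+1\le(a+1)(b+1)$ give
\[
\frac{p_b(m-e(S))}{p_N(m)}=\frac{\tilde p_b(m-e(S))}{\tilde p_N(m)}\,e^{aI(\gamma)+\theta(e(S)-\gamma a)}\le O(\ell)\,e^{aI(\gamma)+\theta(e(S)-\gamma a)} .
\]
Given $e(A)=m$, the $m$ edges are placed uniformly among the $N$ pairs of $A$. Applying \eqref{hoeffding} to the $a$ pairs inside $S$, or to the other $b$ pairs, yields $\EE_A\,e^{s\theta(e(S)-\gamma a)}\le e^{s^2\theta^2\min\{a,b\}/8}$. Hence the sets of size $\ell$, with exponent $s=s_\ell$, contribute to the sum in Lemma~\ref{lem:frac} a total of
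\begin{equation}\label{term}
T_\ell\le O(\ell)\binom K\ell^{1+s}\binom n\ell^{-s}\exp\Big(s\rho^2(H-\theta t)+(1+o(1))\,s^2H\min\{\rho^2,2(1-\rho)\}\Big),
\end{equation}
uniformly in $\ell$ and $s$.

\paragraph{Small overlaps: $\rho\le\eta$.}
Take $s=1$. We have $\binom K\ell^2/\binom n\ell\le(K^2/n)^\ell$, and the exponent in \eqref{term} is at most $3\rho^2H\le3\eta\ell\log n$. So $T_\ell\le O(\ell)(K^2n^{3\eta-1})^\ell$. These terms sum to $o(1)$, because $K^2n^{3\eta-1}=O(n^{-\eta})$.

\paragraph{Large overlaps: $\rho>\eta$.}
Take $s=\rho/4$. The sequence $\log\binom n\ell$ is concave in $\ell$ and vanishes at $0$, so $\binom n\ell\ge e^{\rho H}$. Bounding the minimum in \eqref{term} by $2(1-\rho)$, we obtain
\[
T_\ell\le O(K)\binom K\ell^{5/4}\exp\Big(-\frac{1-o(1)}8\,\rho^2(1-\rho)H-\frac{\eta^3\theta t}4\Big).
\]
Fix $\rho_0\in(\eta,1)$ with $\rho_0^2>10\kappa$. For $\rho\le\rho_0$ this bound is $e^{-\Omega(K\log n)}$, since $\binom K\ell\le2^K$. For $\rho>\rho_0$ we use $(1-\rho)H\ge(K-\ell)\log(n/K)$ and then the binomial theorem:
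\[
T_\ell\le O(K)\left[\binom K\ell y^{K-\ell}\right]^{5/4}e^{-\eta^3\theta t/4}\le O(K)\exp\Big(\frac54Ky-\frac{\eta^3\theta t}4\Big).
\]
By \eqref{theta}, $\eta^3\theta t/4\ge\frac32(Ky+\log n)$. So the large overlaps contribute $O(K^2n^{-3/2})=o(1)$ in total, and Lemma~\ref{lem:frac} completes the proof. \qed

\section{Proofs for the Overlap Curve Bounds}\label{sec:curve}

This section proves Theorem~\ref{thm:curve} and makes no use of Section~\ref{sec:dense}. The hypotheses imply $\sqrt K=o(\sigma)$, $\sigma=o(K)$ and $|W|\ge n/2$.

\subsection{Deleting vertices}

\begin{lemma}\label{lem:delete}
Let $n'\le n+2$. With probability $1-O(n^{-K})$, the graph $G(n',\frac12)$ has the following property. From every set of $j\in\{K,K+2\}$ vertices, and for every $z\le j$, one can delete $z$ vertices and lose at most
\[
\Big(\frac12+\frac{2\sigma}K\Big)\left(\binom j2-\binom{j-z}2\right)\quad\text{edges}.
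\]
\end{lemma}

\begin{proof}
By \eqref{hoeffding}, a given $j$-set has edge density above $\frac12+\frac{2\sigma}K$ with probability at most $n^{-4(K-1)}$. There are at most $2(n+2)^{K+2}$ such sets. If none exceeds this density, then deleting $z$ uniformly chosen vertices loses at most the stated number of edges on average.
\end{proof}

\subsection{Proof of the upper bound in Theorem \ref{thm:curve}}

Let $e_0$ count edges in the unplanted graph $G_0$. Give every clique vertex a bonus $\lambda$, and admit these vertices one at a time. That is, put
\[
f(A)=e_0(A)+\lambda|A\cap\PC|,\qquad \Phi_i=\max\big\{f(A):A\subseteq W\cup\{1,\dots,i\},\ |A|=K\big\}.
\]
Note that $\Phi_0=d(0)$.

\begin{lemma}\label{lem:bonus}
Uniformly in $1\le i\le k$, we have $\PP(\Phi_i>\Phi_{i-1})=O(n^{\epsilon/2}K/n)$.
\end{lemma}

\begin{proof}
Write $U=W\cup\{1,\dots,i-1\}$ and $\Phi=\Phi_{i-1}$. For $x\in\{0,1\}^U$ and $B\subseteq U$, let $x(B)=\sum_{u\in B}x_u$, and define
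\[
\phi(x)=\max\{f(B)+x(B):B\subseteq U,\ |B|=K-1\}.
\]
This is the best value of a $K$-set containing a new vertex with neighborhood $x$ and no bonus. Let $B_x$ be the first maximizer in a fixed ordering of the sets, and let $\deg(x)=x(B_x)$. The neighborhood of vertex $i$ in $U$ is uniform and independent of $G_0[U]$. So we must bound $\PP(\phi(x)+\lambda>\Phi)$ for a uniform $x$ independent of $G_0[U]$.

\paragraph{Step 1: vertices without a bonus.}
Extend $G_0[U]$ by three new vertices $v_1,v_2,v_3$ with no bonus, making each new pair an edge independently with probability $\frac12$. Let $\mathcal E$ be the event that some $K$-set of the extended graph has $f>\Phi$.

Choose uniformly among the $K$-sets that maximize $f$ in the extended graph. The vertices of $W\cup\{v_1,v_2,v_3\}$ are exchangeable, so each lies in the chosen set with the same probability, which is at most $K/|W|\le2K/n$. On $\mathcal E$ the chosen set contains a new vertex. Hence
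\begin{equation}\label{sym}
\PP(\phi(x)>\Phi)\le\PP(\mathcal E)\le6K/n,
\end{equation}
where the first inequality follows by viewing $x$ as the neighborhood of $v_1$.

\paragraph{Step 2: moderate degree.}
Fix $G_0[U]$, and consider the vectors $x$ with $\phi(x)+\lambda>\Phi$ and $\deg(x)\le K/2+10\sigma$. Form $x'$ from such an $x$ by changing $\lambda$ zeros inside $B_x$ to ones. There are at least $(K/2-11\sigma)^\lambda/\lambda!$ ways to do so.

The change raises the value of $B_x$ by $\lambda$, and raises no value by more. Thus $\phi(x')=\phi(x)+\lambda>\Phi$. Moreover every maximizer for $x'$ is a maximizer for $x$, so $B_{x'}=B_x$. It follows that $x$ is recovered from $x'$ by changing $\lambda$ ones inside $B_{x'}$ to zeros. Hence each $x'$ arises from at most $(K/2+11\sigma)^\lambda/\lambda!$ vectors $x$. The ratio of the two counts is
\[
\left(\frac{K/2+11\sigma}{K/2-11\sigma}\right)^{\lambda}\le e^{45\lambda\sigma/K}\le n^{\epsilon/2}.
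\]
Double counting, averaging over $G_0[U]$, and \eqref{sym} give
\[
\PP\big(\phi(x)+\lambda>\Phi,\ \deg(x)\le K/2+10\sigma\big)\le n^{\epsilon/2}\,\PP(\phi(x)>\Phi)\le6n^{\epsilon/2}K/n .
\]

\paragraph{Step 3: high degree.}
Now realize $x$ as the coordinatewise majority of the neighborhoods of $v_1,v_2,v_3$ in $U$. This vector is uniform and independent of $G_0[U]$. Condition on $G_0[U]$ and $x$, and suppose that $\phi(x)+\lambda>\Phi$ and $\deg(x)>K/2+10\sigma$.

The numbers of edges from the vertices $u\in U$ to $\{v_1,v_2,v_3\}$ are conditionally independent, with mean $\frac34+\frac32x_u$ and variance $\frac3{16}$. By Chebyshev's inequality, with conditional probability at least $\frac12$ the new vertices send at least $\frac34(K-1)+\frac32\deg(x)-\sqrt K$ edges to $B_x$. Since $f(B_x)=\phi(x)-\deg(x)$, in that case
\[
f\big(B_x\cup\{v_1,v_2,v_3\}\big)\ge\phi(x)+\tfrac34(K-1)+\tfrac12\deg(x)-\sqrt K>\Phi+K+5\sigma-\lambda-\sqrt K-1 .
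\]
This set has $K+2$ vertices. If the extended graph has the property in Lemma~\ref{lem:delete}, we can delete two of them and lose at most $K+4\sigma+1$ edges and at most $2\lambda$ in bonuses. The remaining $K$-set has
\[
f>\Phi+\sigma-3\lambda-\sqrt K-2>\Phi,
\]
so $\mathcal E$ occurs. Therefore
\[
\PP\big(\phi(x)+\lambda>\Phi,\ \deg(x)>K/2+10\sigma\big)\le2\,\PP(\mathcal E)+O(n^{-K})=O(K/n).
\]
Together with Step 2, this proves the lemma.
\end{proof}

Summing over $i$ gives $\PP(\Phi_k>\Phi_0)=O(n^{\epsilon/2}kK/n)=o(1)$. So w.h.p.\ every $K$-set has $f(A)\le d(0)$. If $|A\cap\PC|=z$, planting adds at most $\binom z2$ edges to $A$, and thus
\[
e(A)\le f(A)-\lambda z+\binom z2\le d(0)-\lambda z+\binom z2 .
\]

\subsection{Proof of the lower bound in Theorem \ref{thm:curve}}

Condition on $G[W]$, which w.h.p.\ has the property in Lemma~\ref{lem:delete}. Delete $z$ vertices from a densest $K$-subset of $W$ as in that lemma. Since $\binom K2-\binom{K-z}2=\binom z2+z(K-z)\le zK$, the remaining set $B$ satisfies
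\[
e(B)\ge d(0)-\frac12\binom z2-\frac{z(K-z)}2-2\sigma z .
\]
Now add the clique vertices $1,\dots,z$, which span $\binom z2$ edges. The edges between them and $B$ are independent of $G[W]$. By \eqref{hoeffding} there are at least $\frac12z(K-z)-\sigma z$ such edges, except with probability at most $n^{-2z}$. A union bound over $z\ge1$ shows that w.h.p.\ $d(z)\ge d(0)+\frac12\binom z2-3\sigma z$ for all $z$. This completes the proof of Theorem~\ref{thm:curve}. \qed

\section{Proof of the Overlap Gap Property}\label{sec:ogp}

\begin{proof}[Proof of Theorem \ref{thm:ogp}]
The hypotheses give $\sigma=o(k)$, and so $K/\log n\to\infty$ and Theorem~\ref{thm:curve} applies. They also give $\log(n/K)=\Theta(\log n)$. Hence $u_1$ and $u_2$ are of order $\sqrt{K/\log n}$, which tends to infinity and is $o(\lambda)$. As $kK/n\to0$ and $\lambda=o(k)$, part (a) follows.

For $u_1\le z\le u_2$, the upper bound in Theorem~\ref{thm:curve} gives
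\[
d(z)\le d(0)-z(\lambda-z/2)\le d(0)-u_1\lambda/2=d(0)-\Omega(K).
\]
For $z=\lfloor k/2\rfloor$, the lower bound gives $d(z)\ge d(0)$, because $\sigma=o(k)$. This proves the estimate in (b). Consequently the $K$-OGP holds with overlaps $u_1,u_2$ and any threshold $r\le d(0)$ with $d(0)-r=o(K)$. The threshold in (b) is of this kind.

For (c), the condition $C<\frac16$ lets us choose $\kappa<\frac1{10}$ with $C/2<\kappa(1-C)$. Then $K^{1/2}(K/n)^\kappa$ is at most a negative power of $n$. Theorem~\ref{thm:dense}, applied to $G[W]\sim G(n-k,\frac12)$, gives $d(0)=\Gamma(n-k,K)-o(K/\log n)$ w.h.p. So the threshold in (c) equals $d(0)-(1+o(1))K/\log(n/K)$, and is of the same kind.
\end{proof}

\section{Conclusion and future directions}

The overlap gap follows from the symmetry between vertices and a one-vertex lemma. A moment calculation is needed only to locate the threshold numerically. We close with two questions.

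\begin{itemize}
\item[(1)] Gamarnik and Zadik also conjecture the OGP for certain pairs with $kK\ge n$, including $\sqrt n\le K=k\ll n^{2/3}$. Our union bound over the clique vertices fails there. Can it be replaced by a bound on the total gain from the bonuses?
\item[(2)] Lemma~\ref{lem:bonus} uses little beyond exchangeability and the linear dependence of the objective on one neighborhood. Does it extend to sparse PCA and to planted hypergraph problems, where the optimal value is also hard to estimate?
\end{itemize}

\end{document}
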